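\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{d\times d}_{\mathrm S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
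\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\title{A linear parametric finite element method for two-phase Oldroyd-B flow
with exact volume conservation and phase-dependent shear modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce an unfitted parametric finite element method for two-phase
Navier--Stokes--Oldroyd-B flow in two and three dimensions. A time step consists
of one linear system and one scalar quadratic or cubic equation. For every step
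size, the step determines the velocity, the conformation tensor and the interface
uniquely, keeps the tensor positive definite, conserves the enclosed volume
exactly, and satisfies an inequality for the physical free energy. The shear
modulus may jump across the interface or vanish in one phase. The bulk meshes are
arbitrary, also in the presence of stress diffusion, and may be coarsened freely.
This removes the restrictions in the existence and stability theorem of Garcke,
N\"urnberg and Trautwein. The method rests on a change of variables that makes
the elastic energy exactly quadratic, and on a volume correction whose cost in
surface area is bounded for displacements of any size. With at most one further
linear solve per step the interface also stays embedded, so that no assumption on
the discrete solution remains.
\end{abstract}

\section{Introduction}

Drops of polymer solutions, cells in a surrounding liquid and soft particles in
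a flow are all described by two materials with different elastic properties that
meet at a free interface. A common description uses the Oldroyd-B equation for a
conformation tensor $\bB$ in each phase. Its limit cases include a Newtonian
fluid and a neo-Hookean solid \cite{MAA}. Smooth solutions keep $\bB$ positive
definite, conserve the volume of each phase and dissipate a free energy with
elastic part $\frac G2\Tr(\bB-\ln\bB-\bI)$, where $G$ is the shear modulus
\cite{HL}. One would like a discretisation to do the same for every mesh and every
step size.

For a single phase, positivity can be built into the unknown. Examples are the
logarithm \cite{FK}, factorisations of $\bB$ \cite{LO,BTRD} and the general
kernel transformations of \cite{APA}. Schemes that dissipate the free energy were
constructed by Boyaval, Leli\`evre and Mangoubi \cite{BLM} and by Barrett and
Boyaval \cite{BB}. They are nonlinear. Linear schemes can be obtained by energy
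quadratisation \cite{Yang,SXY}, see \cite{BtV} for a recent viscoelastic example,
but these control a modified energy that involves an auxiliary variable. An
energy-stable scheme for a diffuse interface model with phase-dependent
viscoelastic parameters is given in \cite{QH}.

For sharp interfaces, the parametric method goes back to Dziuk \cite{Dziuk}.
Barrett, Garcke and N\"urnberg \cite{BGN13,BGN15} developed linear and
unconditionally stable versions for Newtonian two-phase flow, which conserve
volume only on the semi-discrete level. Exact conservation is achieved with the
time-weighted normals of \cite{JL,BZ}, see \cite{GNZ,DSYZ} for two-phase flow, or
with Lagrange multipliers \cite{GTZ}. The resulting systems are nonlinear. For
the time-weighted normals, solvability is left open in \cite[Sect.~3.4]{GNT} and
again, for surface diffusion, in \cite{LZ}.

The closest work to ours is that of Garcke, N\"urnberg and Trautwein \cite{GNT},
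who couple the schemes of \cite{BGN15} and \cite{BB}. Their main result
\cite[Thm.~3.3]{GNT} states that each time step has a solution with a positive
definite tensor, and that all such solutions satisfy an energy inequality. It has
the following restrictions.
\begin{enumerate}
\item The shear modulus is the same in both phases. For $G_+\ne G_-$, existence
is not shown, and the estimate in \cite[Sect.~3.5]{GNT} contains a term without a
sign.
\item The system is nonlinear and uniqueness is not known.
\item Volume is not conserved exactly. For the variant that conserves it,
existence is open.
\item With stress diffusion, the bulk mesh has to be non-obtuse.
\item Summing the inequality in time \cite[Thm.~3.4]{GNT} needs a hypothesis that
mesh coarsening can violate.
\item Every discrete interface is assumed to be non-degenerate, free of
self-intersections and contained in the domain, and its vertex normals are
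assumed to span $\R^d$.
\end{enumerate}

In this work we give a scheme for which none of these restrictions is needed.
Theorem~\ref{thm:main} removes 1--5 and the condition on the normals, and
Theorem~\ref{thm:global} removes the rest of~6. Some change of scheme is
unavoidable: Proposition~\ref{prop:obtuse} shows that the scheme of \cite{GNT}
can increase the energy on every mesh whose stiffness matrix has a positive
off-diagonal entry. We do not know of an earlier linear scheme that keeps $\bB$
positive definite and dissipates the unmodified free energy, even for one phase,
nor of a linear two-phase scheme that is energy stable and conserves volume
exactly.

There are two ingredients. The first is the unknown $\bZ=\varphi(\bB)$, where
$\varphi(b)=\operatorname{sign}(b-1)\sqrt{2(b-1-\ln b)}$. The function $\varphi$
is Temme's variable from the asymptotics of the incomplete gamma function
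\cite{Temme}, used here as a kernel in the sense of \cite{APA}. It maps
$(0,\infty)$ onto $\R$, so $\bZ$ is unconstrained, and the elastic energy density
is exactly $\frac G4|\bZ|^2$. A jump in $G$ can then be treated in the way
\cite{BGN15} treats a jump in the density. The second ingredient is an explicit
volume correction. Restoring volume by rescaling is an old device \cite{DMSB}. We
use a form of it that is defined for every displacement, and show that the area
it creates is absorbed by a linear term in the curvature equation.

The paper is structured as follows. Section~\ref{sec:model} recalls the model and
rewrites it in terms of $\bZ$. In Section~\ref{sec:fem} we state the scheme and
the main theorems, prove them, and then discuss consistency, the counterexample
and some extensions. Our results concern solvability, structure and consistency.
We do not prove convergence and we report no computations.

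\section{The viscoelastic two-phase problem}\label{sec:model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded polyhedral Lipschitz domain.
A closed hypersurface $\Gamma(t)\subset\Omega$ separates an inner phase
$\Omega_-(t)$ from an outer phase $\Omega_+(t)$. We write $\bnu$ for its unit
normal pointing into $\Omega_+(t)$, $\mathcal V$ for its normal velocity, and
$\kappa$ for its mean curvature, so that $\kappa\bnu=\Delta_s\id$. With
$D_t=\partial_t+\bu\cdot\nabla$, $(\nabla\bu)_{ij}=\partial_ju_i$ and
$\bD(\bu)=\frac12(\nabla\bu+\nabla\bu^\top)$, the equations in $\Omega_\pm(t)$
are
\begin{subequations}\label{eq:bulk}
\begin{align}
\rho D_t\bu&=\Div\mathbb T+\rho\bff_1+\bff_2,\qquad \Div\bu=0,\qquad
\mathbb T=2\mu\bD(\bu)-p\bI+G(\bB-\bI),\\
D_t\bB&=\nabla\bu\,\bB+\bB\,\nabla\bu^\top-\tfrac1\lambda(\bB-\bI)+\alpha\Delta\bB.
\label{eq:B}
\end{align}
\end{subequations}
The coefficients $\rho,\mu,G,\lambda$ take constant values in each phase.
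Throughout, $\bff_1,\bff_2\in C([0,T];L^2(\Omega;\R^d))$ and
\begin{equation}\label{eq:range}
\rho_\pm>0,\qquad \mu_\pm\ge0,\qquad G_\pm\ge0,\qquad \lambda_\pm\in(0,\infty],
\qquad\alpha\ge0,\qquad\gamma>0,
\end{equation}
where $\gamma$ is the surface tension. This range includes a Newtonian fluid
($G_+=0$) around an elastic solid ($\mu_-=0$, $\lambda_-=\infty$, $\alpha=0$).

\subsection{Interface and boundary conditions}

As in \cite{GNT}, with $[\,\cdot\,]$ the jump from $\Omega_-(t)$ to
$\Omega_+(t)$, we impose
\begin{equation}\label{eq:jump}
[\bu]=0,\quad -[\mathbb T]\bnu=\gamma\kappa\bnu,\quad \alpha[\bB]=0,\quad
\alpha[G\,\partial_{\bnu}\bB]=0,\quad \mathcal V=\bu\cdot\bnu
\qquad\text{on }\Gamma(t).
\end{equation}
The velocity vanishes on a part $\partial_{\mathrm D}\Omega$ of the boundary and
satisfies a free-slip condition on the rest, and
$\alpha\,\partial_{\mathbf n}\bB=0$ on $\partial\Omega$. Accordingly,
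$H^1_{\mathrm D}$ is the space of $\bw\in H^1(\Omega;\R^d)$ with $\bw=0$ on
$\partial_{\mathrm D}\Omega$ and $\bw\cdot\mathbf n=0$ on $\partial\Omega$. We
write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, $|\cdot|$ for the Frobenius norm of a matrix, and $\Sym$ for the
symmetric matrices.

\subsection{A variable in which the elastic energy is quadratic}

For $b>0$ let
\[
\psi(b)=b-1-\ln b,\qquad \varphi(b)=\operatorname{sign}(b-1)\sqrt{2\psi(b)}.
\]
Scalar functions act on symmetric matrices through their eigenvalues.

\begin{lemma}\label{lem:phi}
The map $\bB\mapsto\varphi(\bB)$ is a smooth diffeomorphism from the positive
definite matrices onto $\Sym$. Let $\beta$ be its inverse. For $\bZ\in\Sym$ and
$\bB=\beta(\bZ)$, the derivative $\cE_{\bZ}\coloneqq D\varphi(\bB)\colon\Sym\to\Sym$
is self-adjoint and invertible, and for all $\bY\in\Sym$
\begin{equation}\label{eq:phi}
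\Tr(\bB-\ln\bB-\bI)=\tfrac12|\bZ|^2,\qquad
\cE_{\bZ}\bZ=\bI-\bB^{-1},\qquad
|\bB^{1/2}\cE_{\bZ}\bY|^2\ge\tfrac12|\bY|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives $2\psi(b)=(b-1)^2k(b)$, where
\[
k(b)=2\int_0^1\frac{1-s}{(1+s(b-1))^2}\ds
\]
is positive and analytic on $(0,\infty)$. Hence $\varphi=(b-1)\sqrt k$ is
analytic. From $\varphi\varphi'=1-1/b$ we get $\varphi'=1/(b\sqrt k)>0$. Since
$\psi\to\infty$ at both ends of $(0,\infty)$, the function $\varphi$ is an
analytic bijection onto $\R$ with an analytic inverse. The induced matrix
functions are inverse to each other, and they are smooth by the Cauchy integral
formula.

Let $b_1,\dots,b_d$ be the eigenvalues of $\bB$. In an orthonormal eigenbasis,
the Daleckii--Krein formula \cite[Thm.~V.3.3]{Bhatia} reads
\[
(\cE_{\bZ}\bY)_{ij}=e_{ij}\bY_{ij},\qquad
e_{ij}=\frac{\varphi(b_i)-\varphi(b_j)}{b_i-b_j}>0,
\]
with $e_{ij}=\varphi'(b_i)$ if $b_i=b_j$. So $\cE_{\bZ}$ is self-adjoint and
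invertible. The two identities in \eqref{eq:phi} follow from $\varphi^2=2\psi$
and $\varphi\varphi'=1-1/b$.

Finally, $\ln b\ge1-1/b$ gives $\psi(b)\le(b-1)^2/b$. Thus $k\le2/b$ and
$\varphi'\ge(2b)^{-1/2}$. Integration yields
$e_{ij}\ge\sqrt2/(\sqrt{b_i}+\sqrt{b_j})\ge(b_i+b_j)^{-1/2}$, and so
\[
|\bB^{1/2}\cE_{\bZ}\bY|^2=\sum_{i,j}\tfrac12(b_i+b_j)\,e_{ij}^2\,\bY_{ij}^2
\ge\tfrac12|\bY|^2.\qedhere
\]
\end{proof}

\subsection{Variational formulation and energy identity}

For a Lipschitz field $\hat\bZ\colon\overline\Omega\to\Sym$ put
$\hat\bB=\beta(\hat\bZ)$ and $\hat\cE=\cE_{\hat\bZ}$. We define two forms that
are bilinear in their last two arguments:
\begin{align*}
\cC(\hat\bZ;\bY,\bw)&=\big(G\,(\hat\cE\bY)\hat\bB,\nabla\bw\big),\\
\cD(\hat\bZ;\bZ,\bY)&=\big(\tfrac G\lambda(\hat\cE\bZ)\hat\bB,\hat\cE\bY\big)
+\alpha\sum_{k=1}^d\big(G\,\hat\bB\,\partial_k(\hat\cE\bZ)\,\hat\bB,
\partial_k(\hat\cE\bY)\big).
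\end{align*}
By Lemma~\ref{lem:phi}, for every $\hat\bZ$,
\begin{equation}\label{eq:Dpos}
\cD(\hat\bZ;\bY,\bY)=\int_\Omega\Big(\frac G\lambda|\hat\bB^{1/2}\hat\cE\bY|^2
+\alpha G\sum_k|\hat\bB^{1/2}\partial_k(\hat\cE\bY)\hat\bB^{1/2}|^2\Big)\dx
\ge\int_\Omega\frac G{2\lambda}|\bY|^2\dx .
\end{equation}

Let $\bB$ be Lipschitz and positive definite, and let $\bZ=\varphi(\bB)$. The
chain rule and \eqref{eq:phi} give
\begin{equation}\label{eq:ident}
D_t\bB:\cE_{\bZ}\bY=D_t\bZ:\bY,\qquad
\bB-\bI=(\cE_{\bZ}\bZ)\bB,\qquad
\partial_k\bB=\bB\,\partial_k(\cE_{\bZ}\bZ)\,\bB .
\end{equation}
Testing \eqref{eq:B} with $G\bC$, where $\bC$ is Lipschitz and symmetric, and
using the interface and boundary conditions, we obtain
\begin{equation}\label{eq:Bweak}
(GD_t\bB,\bC)-2(G\nabla\bu,\bC\bB)+\big(\tfrac G\lambda(\bB-\bI),\bC\big)
+\alpha(G\nabla\bB,\nabla\bC)=0 .
\end{equation}
The substitution $\bC=\cE_{\bZ}\bY$ is a bijection of
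$W^{1,\infty}(\Omega;\Sym)$. By \eqref{eq:ident}, the weak form \eqref{eq:Bweak}
is therefore \emph{equivalent} to
\begin{equation}\label{eq:Zweak}
(GD_t\bZ,\bY)-2\,\cC(\bZ;\bY,\bu)+\cD(\bZ;\bZ,\bY)=0
\qquad\forall\,\bY\in W^{1,\infty}(\Omega;\Sym).
\end{equation}
The elastic term in the weak momentum equation is
$(G(\bB-\bI),\nabla\bw)=\cC(\bZ;\bZ,\bw)$.

The energy identity of the model is now obtained with the test functions
$\bw=\bu$ and $\bY=\frac12\bZ$, which are linear in the unknowns:
\[
\ddt\Big(\int_\Omega\big(\tfrac\rho2|\bu|^2+\tfrac G4|\bZ|^2\big)\dx
+\gamma\mathcal H^{d-1}(\Gamma(t))\Big)
+2\|\sqrt\mu\,\bD(\bu)\|^2+\tfrac12\cD(\bZ;\bZ,\bZ)=(\rho\bff_1+\bff_2,\bu).
\]
The matrix $\bB^{-1/2}(\partial_k\bB)\bB^{-1/2}$ has trace
$\partial_k\ln\det\bB$. Hence \eqref{eq:Dpos} and \eqref{eq:ident} give
\begin{align}
\cD(\bZ;\bZ,\bZ)
&=\int_\Omega\Big(\frac G\lambda\Tr(\bB+\bB^{-1}-2\bI)
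-\alpha G\,\nabla\bB:\nabla\bB^{-1}\Big)\dx\nonumber\\
&\ge\int_\Omega\Big(\frac G\lambda\Tr(\bB+\bB^{-1}-2\bI)
+\frac{\alpha G}d|\nabla\ln\det\bB|^2\Big)\dx .\label{eq:Dexact}
\end{align}

\section{Finite element approximation}\label{sec:fem}

Let $t^n=n\Delta t$. We call a closed connected polyhedral hypersurface $\Gamma$
\emph{admissible} if it has no degenerate simplices and no self-intersections,
and if it bounds an open set $\Omega_-$ with
$\overline{\Omega_-}\subset\Omega$. Let $\mathrm V(\Gamma)$ be the space of
continuous piecewise affine functions on $\Gamma$, and
$\mathbf V(\Gamma)=\mathrm V(\Gamma)^d$. A map $\bX\in\mathbf V(\Gamma)$ is
admissible if it is injective and $\bX(\Gamma)$ is admissible. We write
$\langle\cdot,\cdot\rangle_\Gamma$ and $\|\cdot\|_\Gamma$ for the inner product
and norm of $L^2(\Gamma)$. The mass-lumped product
$\langle\cdot,\cdot\rangle^h_\Gamma$ uses the vertex quadrature rule on each
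simplex, which is exact for affine integrands.

An admissible $\Gamma^n$ defines phases $\Omega^n_\pm$, a normal $\bnu^n$, and
coefficients $\rho^n,\mu^n,G^n,\lambda^n$ that take the values \eqref{eq:range}
in $\Omega^n_\pm$. We set $\rho^{-1}=\rho^0$, $G^{-1}=G^0$ and
$\bff^{n+1}=\rho^n\bff_1(t^{n+1})+\bff_2(t^{n+1})$. The forms $\cC^n$ and $\cD^n$
are $\cC$ and $\cD$ with the coefficients $G^n$ and $\lambda^n$.

In the bulk we allow any finite-dimensional spaces
\[
\mathbb U^n\subset H^1_{\mathrm D}\cap W^{1,\infty}(\Omega;\R^d),\qquad
\mathbb P^n\subset L^2(\Omega),\qquad
\tilde{\mathbb S}^n\subset W^{1,\infty}(\Omega;\Sym).
\]
The only requirement is that $\mathbb P^n$ contain the characteristic function of
$\Omega^n_-$, which is the XFEM enrichment of \cite{BGN13}. A typical choice is
an enriched Taylor--Hood pair together with continuous piecewise polynomials of
any degree, on an arbitrary triangulation. The spaces at different time levels
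need not be related.

If $G_\pm>0$, we put $\mathbb S^n=\tilde{\mathbb S}^n$. In general,
$\mathbb S^n$ is the $H^1$-orthogonal complement in $\tilde{\mathbb S}^n$ of
$\{\bY\in\tilde{\mathbb S}^n:(G^n+G^{n-1})\bY=0\}$. This merely fixes how the
tensor is extended into a phase without elasticity, and it makes
$\|(G^n+G^{n-1})^{1/2}\,\cdot\,\|$ a norm on $\mathbb S^n$.

\subsection{A linear fully discrete scheme}

We first define the volume correction. Let $\Gamma$ be admissible, and let
$\partial_i$ denote derivatives along an orthonormal frame on each simplex. For
$\bX\in\mathbf V(\Gamma)$ put $\bN(\bX)=(\partial_1\bX)^\perp$ if $d=2$ and
$\bN(\bX)=\partial_1\bX\times\partial_2\bX$ if $d=3$, with the frames oriented so
that $\bN(\id)=\bnu$. Set
\[
\Area(\bX)=\int_\Gamma|\bN(\bX)|\ds,\qquad
\Vol(\bX)=\frac1d\int_\Gamma\bX\cdot\bN(\bX)\ds .
\]
If $\bX$ is admissible, then $\Area(\bX)$ is the area of $\bX(\Gamma)$ and
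$|\Vol(\bX)|$ is the volume it encloses.

Let $A=\Area(\id)$ and $V=\Vol(\id)>0$. Let $\mathbf x_0$ be the barycentre of
$\Gamma$, and put $\bxi=\id-\mathbf x_0$ and $R=\max_\Gamma|\bxi|$. We use the
scale-invariant numbers
\begin{equation}\label{eq:theta}
\begin{aligned}
c&=\frac{A^2}{4\pi V},&\qquad\theta&=\tfrac12(1+c)&&\text{if }d=2,\\
c&=\frac{RA}V+\frac A{(36\pi V^2)^{1/3}},&\qquad
\theta&=\tfrac12(1+\sqrt c)^2&&\text{if }d=3 .
\end{aligned}
\end{equation}
For a circle these formulas give $\theta=1$, and for a sphere $\theta=\frac92$.
For $\bdel\in\mathbf V(\Gamma)$ with $\langle\bdel\cdot\bnu,1\rangle_\Gamma=0$ we
define
\begin{equation}\label{eq:R}
\cR(\bdel)=\mathbf x_0+
\begin{cases}
s\,(\bxi+\bdel)&\text{if }\Vol(\bxi+\bdel)\ge V,\\
r\,\bxi+\bdel&\text{if }\Vol(\bxi+\bdel)<V.
\end{cases}
\end{equation}
Here $s=(V/\Vol(\bxi+\bdel))^{1/d}\le1$, and $r>1$ is the root of the polynomial
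equation $\Vol(r\bxi+\bdel)=V$, which is unique by Lemma~\ref{lem:R}. In the
second case only the old surface is dilated, so that $\cR(\bdel)$ makes sense even
if $\Vol(\bxi+\bdel)\le0$. We write $\theta^n$ and $\cR^n$ when
$\Gamma=\Gamma^n$.

For the material derivatives we use the discretisation of \cite{BGN15}. For
$\sigma\in\{\rho,G\}$ and vector or matrix fields $v,v^n,y$, let
\[
\cM^n_\sigma(v,v^n;y)=\frac1{\Delta t}
\Big(\frac{\sigma^n+\sigma^{n-1}}2\,v-\sigma^{n-1}v^n,y\Big)
+\frac12\big(\sigma^n(\bu^n\cdot\nabla)v,y\big)
-\frac12\big(\sigma^nv,(\bu^n\cdot\nabla)y\big).
\]

The scheme starts from an admissible $\Gamma^0$ and Lipschitz approximations
$\bu^0$ of $\bu_0$ and $\bZ^0$ of $\varphi(\bB_0)$, with $\bB^0=\beta(\bZ^0)$.
Given $\Gamma^n,\bu^n,\bZ^n$ and a Lipschitz field $\hat\bZ$, we seek
\[
(\bu^{n+1},p^{n+1},\bZ^{n+1},\bdel^{n+1},\kappa^{n+1})\in
\mathbb U^n\times\mathbb P^n\times\mathbb S^n\times\mathbf V(\Gamma^n)
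\times\mathrm V(\Gamma^n)
\]
such that, for all $(\bw,q,\bY,\bzeta,\chi)$ in the same space,
\begin{subequations}\label{eq:FE}
\begin{align}
0&=\cM^n_\rho(\bu^{n+1},\bu^n;\bw)+(2\mu^n\bD(\bu^{n+1}),\bD(\bw))
-(p^{n+1},\Div\bw)\nonumber\\
&\qquad+\cC^n(\hat\bZ;\bZ^{n+1},\bw)
-\gamma\langle\kappa^{n+1}\bnu^n,\bw\rangle_{\Gamma^n}-(\bff^{n+1},\bw),
\label{eq:FEu}\\
0&=(\Div\bu^{n+1},q),\label{eq:FEp}\\
0&=\cM^n_G(\bZ^{n+1},\bZ^n;\bY)-2\,\cC^n(\hat\bZ;\bY,\bu^{n+1})
+\cD^n(\hat\bZ;\bZ^{n+1},\bY),\label{eq:FEZ}\\
0&=\langle\kappa^{n+1}\bnu^n,\bzeta\rangle^h_{\Gamma^n}
+\langle\nabla_s(\id+\theta^n\bdel^{n+1}),\nabla_s\bzeta\rangle_{\Gamma^n},
\label{eq:FEk}\\
0&=\langle\bdel^{n+1}\cdot\bnu^n,\chi\rangle^h_{\Gamma^n}
-\Delta t\,\langle\bu^{n+1}\cdot\bnu^n,\chi\rangle_{\Gamma^n}.\label{eq:FEX}
\end{align}
\end{subequations}
We then set
\begin{equation}\label{eq:update}
\bB^{n+1}=\beta(\bZ^{n+1}),\qquad \bX^{n+1}=\cR^n(\bdel^{n+1}),\qquad
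\Gamma^{n+1}=\bX^{n+1}(\Gamma^n).
\end{equation}
The \emph{linear scheme} is the choice $\hat\bZ=\bZ^n$. The \emph{implicit
variant} is the choice $\hat\bZ=\bZ^{n+1}$.

The discrete energy is the physical one, with the coefficients lagged as in
\cite{BGN15,GNT}:
\[
E^n=\int_\Omega\Big(\frac{\rho^{n-1}}2|\bu^n|^2
+\frac{G^{n-1}}2\Tr(\bB^n-\ln\bB^n-\bI)\Big)\dx+\gamma\mathcal H^{d-1}(\Gamma^n).
\]
If $\bX^{n+1}$ is not injective, $\mathcal H^{d-1}(\Gamma^{n+1})$ is to be read
as $\Area(\bX^{n+1})$. The dissipation of a step is
\begin{align*}
\Sigma^{n+1}&=\tfrac12\|\sqrt{\rho^{n-1}}(\bu^{n+1}-\bu^n)\|^2
+\tfrac14\|\sqrt{G^{n-1}}(\bZ^{n+1}-\bZ^n)\|^2\\
&\qquad+2\Delta t\,\|\sqrt{\mu^n}\,\bD(\bu^{n+1})\|^2
+\tfrac12\Delta t\,\cD^n(\hat\bZ;\bZ^{n+1},\bZ^{n+1})\ \ge\ 0 .
\end{align*}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let \eqref{eq:range} hold, let $\Delta t>0$, and let $\Gamma^n$ be admissible.
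\begin{enumerate}
\item[(i)] For every $\hat\bZ$, and in particular for the linear scheme,
\eqref{eq:FE} has a solution. The functions $\bu^{n+1}$, $\bZ^{n+1}$,
$\bdel^{n+1}$, $\bB^{n+1}$ and $\bX^{n+1}$ are uniquely determined, and
$\bB^{n+1}$ is positive definite at every point of $\overline\Omega$.
\item[(ii)] We have $\Vol(\bX^{n+1})=\mathcal L^d(\Omega^n_-)$. If $\bX^{n+1}$ is
admissible, then $\mathcal L^d(\Omega^{n+1}_\pm)=\mathcal L^d(\Omega^n_\pm)$.
\item[(iii)] We have
\begin{equation}\label{eq:stab}
E^{n+1}+\Sigma^{n+1}\le E^n+\Delta t\,(\bff^{n+1},\bu^{n+1}).
\end{equation}
\item[(iv)] The implicit variant has at least one solution. All its solutions
satisfy {\rm(ii)} and {\rm(iii)}, and the last term of $\Sigma^{n+1}$ is then at
least
\[
\Delta t\int_\Omega\Big(\frac{G^n}{2\lambda^n}
\Tr\big(\bB^{n+1}+(\bB^{n+1})^{-1}-2\bI\big)
+\frac{\alpha G^n}{2d}|\nabla\ln\det\bB^{n+1}|^2\Big)\dx .
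\]
\end{enumerate}
\end{theorem}

Part (iv) recovers the dissipation terms of \cite[Thm.~3.3]{GNT}, now for
variable $G$ and on arbitrary meshes. For the linear scheme, the last term of
$\Sigma^{n+1}$ is a linearisation of them. By \eqref{eq:Dpos} it still dominates
$\Delta t$ times the integral of the elastic energy density divided by
$\lambda^n$.

\begin{remark}
The functions $p^{n+1}$ and $\kappa^{n+1}$ are Lagrange multipliers, and their
existence needs no inf-sup condition. By \eqref{eq:FEk}, $\kappa^{n+1}$ is unique
at each vertex with a non-zero vertex normal, hence everywhere if $d=2$. Given
$\kappa^{n+1}$, the pressure is unique up to a constant whenever the usual
inf-sup condition holds.
\end{remark}

Like every parametric step, \eqref{eq:FE}--\eqref{eq:update} may produce a map
$\bX^{n+1}$ that is not admissible. We exclude this by backtracking, in the
spirit of the intersection-free line searches of contact mechanics \cite{IPC}.
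Take $\hat\bZ=\bZ^n$, and let $x_1=(\bu_1,\bZ_1,\bdel_1)$ be given by
\eqref{eq:FE}. Let $x_0=(\bu_0^*,\bZ_0^*,0)$ be given by the same system with
\eqref{eq:FEk} replaced by $\bdel^{n+1}=0$. The \emph{safeguarded scheme} sets
\begin{equation}\label{eq:safe}
(\bu^{n+1},\bZ^{n+1},\bdel^{n+1})=\eta x_1+(1-\eta)x_0,
\end{equation}
where $\eta$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ for which
$\cR^n(\eta\bdel_1)$ is admissible, and then applies \eqref{eq:update}. Whenever
the linear scheme gives an admissible interface, we have $\eta=1$, the two
schemes coincide, and $x_0$ is not needed.

\begin{theorem}\label{thm:global}
Let \eqref{eq:range} hold, let $\Delta t>0$, and let $\Gamma^0$ be admissible.
For any sequence of bulk spaces, the safeguarded scheme determines
$(\bu^n,\bB^n,\Gamma^n)$ uniquely for all $n$, with at most two linear solves per
step. For all $n$, the interface $\Gamma^n$ is admissible, $\bB^n$ is positive
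definite, $\mathcal L^d(\Omega^n_\pm)=\mathcal L^d(\Omega^0_\pm)$, and
\eqref{eq:stab} holds. Consequently,
\begin{equation}\label{eq:sum}
E^n+\sum_{k=1}^n\Sigma^k\le E^0+\Delta t\sum_{k=1}^n(\bff^k,\bu^k),\qquad
\sqrt{E^n}\le\sqrt{E^0}+\sqrt2\,\Delta t\sum_{k=1}^n
\big\|\bff^k/\sqrt{\rho^{k-1}}\big\| .
\end{equation}
In every step, \eqref{eq:FEu}--\eqref{eq:FEZ} and \eqref{eq:FEX} hold with
suitable multipliers.
\end{theorem}

In a step with $\eta<1$, the curvature equation \eqref{eq:FEk} is given up, and
the multiplier $\kappa^{n+1}$ includes a constraint force that holds the
interface back. The safeguard does not model changes of topology.

\subsection{Proof of the main theorems}

We first analyse the volume correction. We then eliminate the multipliers and
bound the energy balance by a convex quadratic functional. Both theorems follow
from this bound.

We use two standard facts about an arbitrary $\bX\in\mathbf V(\Gamma)$, which
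need not be injective. First, since $\Gamma$ is closed, Stokes' theorem shows
that $\Vol$ is invariant under translations and has the first variation
\begin{equation}\label{eq:var}
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}\Vol(\bX+\tau\bzeta)
=\int_\Gamma\bzeta\cdot\bN(\bX)\ds .
\end{equation}
Second, the isoperimetric inequality holds in the form
\begin{equation}\label{eq:iso}
|\Vol(\bX)|\le\frac{\Area(\bX)^2}{4\pi}\quad(d=2),\qquad
|\Vol(\bX)|\le\frac{\Area(\bX)^{3/2}}{\sqrt{36\pi}}\quad(d=3).
\end{equation}
Indeed, the winding number $\omega$ of $\bX$ is an integer-valued $BV$ function
with compact support, $\int\omega\dx=\Vol(\bX)$ and
$|D\omega|(\R^d)\le\Area(\bX)$. Since $|\omega|\le|\omega|^{d/(d-1)}$,
\eqref{eq:iso} follows from the sharp Sobolev inequality \cite{FF}
\[
\|\omega\|_{L^{d/(d-1)}}\le d^{-1}\mathcal L^d(B_1)^{-1/d}\,|D\omega|(\R^d),
\]
where $B_1$ is the unit ball.

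\begin{lemma}\label{lem:R}
Let $\Gamma$ be admissible and let $\bdel\in\mathbf V(\Gamma)$ satisfy
$\langle\bdel\cdot\bnu,1\rangle_\Gamma=0$. Then $\cR(\bdel)$ is well defined,
$\Vol(\cR(\bdel))=V$, and
\begin{align}
\Area(\cR(\bdel))&\le A+\langle\nabla_s(\id+\theta\bdel),\nabla_s\bdel\rangle_\Gamma,
\label{eq:area}\\
\|\cR(\bdel)-\id-\bdel\|_{L^\infty(\Gamma)}
&\le\frac c{(d-1)A}\big(R+\|\bdel\|_{L^\infty(\Gamma)}\big)
\|\nabla_s\bdel\|_\Gamma^2 .\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
Put $\ell=\langle\nabla_s\id,\nabla_s\bdel\rangle_\Gamma$ and define
$\varepsilon\ge0$ by $\|\nabla_s\bdel\|^2_\Gamma=(d-1)A\varepsilon^2$. We have
$|\bN(\bX)|\le\frac12(1+|\nabla_s\bX|^2)$ if $d=2$, and
$|\bN(\bX)|\le\frac12|\nabla_s\bX|^2$ if $d=3$. Together with
$|\nabla_s\id|^2=d-1$, this gives the familiar bound (cf.\ \cite{BGN20})
\begin{equation}\label{eq:basic}
\Area(\bxi+\bdel)\le A+\ell+\tfrac12\|\nabla_s\bdel\|_\Gamma^2 .
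\end{equation}

The functional $\Vol$ is a homogeneous polynomial of degree $d$. By
\eqref{eq:var}, the part of $\Vol(r\bxi+\bdel)$ that is linear in $\bdel$ equals
$r^{d-1}\langle\bdel\cdot\bnu,1\rangle_\Gamma=0$. For $d=3$, again by
\eqref{eq:var}, the part that is linear in $\bxi$ equals $rQ$ with
$Q=\int_\Gamma\bxi\cdot\bN(\bdel)\ds$. Setting $Q=0$ for $d=2$, we obtain
\begin{equation}\label{eq:poly}
\Vol(r\bxi+\bdel)=r^dV+rQ+\Vol(\bdel).
\end{equation}
This is a strictly convex function of $r\ge1$ that tends to infinity. If its
value at $r=1$ is less than $V$, it therefore takes the value $V$ at exactly one
$r>1$. So $\cR(\bdel)$ is well defined, and $\Vol(\cR(\bdel))=V$ in both cases of
\eqref{eq:R}.

Next we show that, in the respective cases of \eqref{eq:R},
\begin{equation}\label{eq:rs}
1-s\le c\varepsilon^2\qquad\text{and}\qquad r^2-1\le c\varepsilon^2 .
\end{equation}
Note that $1-s\le\min\{1,s^{-d}-1\}$ and $s^{-d}-1=(Q+\Vol(\bdel))/V$.

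Let $d=2$. Then $\Area(\bdel)\le A\varepsilon$ by the Cauchy--Schwarz inequality,
so $|\Vol(\bdel)|\le cV\varepsilon^2$ by \eqref{eq:iso}. Both claims follow, the
second because $r^2-1=-\Vol(\bdel)/V$.

Let $d=3$. Put $y_1=RA\varepsilon^2/V$ and
$y_2=A\varepsilon^2/(36\pi V^2)^{1/3}$, so that $y_1+y_2=c\varepsilon^2$. Since
$\Area(\bdel)\le A\varepsilon^2$, we have $|Q|\le Vy_1$, and
$|\Vol(\bdel)|\le Vy_2^{3/2}$ by \eqref{eq:iso}. Thus
\[
1-s\le y_1+\min\{1,y_2^{3/2}\}\le y_1+y_2 .
\]
For $r$, equation \eqref{eq:poly} gives
\[
r(r^2-1)\le r^3-1\le ry_1+y_2^{3/2}.
\]
If $y_2\le r^2$, then $y_2^{3/2}\le ry_2$, and hence $r^2-1\le y_1+y_2$. If
$y_2>r^2$, the same bound is trivial. This proves \eqref{eq:rs}.

The difference $\cR(\bdel)-\id-\bdel$ equals $(s-1)(\bxi+\bdel)$ or $(r-1)\bxi$.
So \eqref{eq:small} follows from \eqref{eq:rs}.

It remains to prove \eqref{eq:area}. In the first case of \eqref{eq:R} it follows
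from \eqref{eq:basic}, as $s\le1$ and $\theta\ge\frac12$. In the second case, for
$d=2$, the triangle inequality, \eqref{eq:basic} and
$r-1\le\frac12c\varepsilon^2$ give
\[
\Area(r\bxi+\bdel)\le\Area(\bxi+\bdel)+(r-1)A
\le A+\ell+\tfrac12(1+c)\|\nabla_s\bdel\|_\Gamma^2 .
\]
For $d=3$ we use $|\ell|\le2A\varepsilon$ and
$r-1\le\sqrt{r^2-1}\le\sqrt c\,\varepsilon$ to get
\begin{align*}
\Area(r\bxi+\bdel)&\le\tfrac12\|\nabla_s(r\bxi+\bdel)\|^2_\Gamma
=A+\ell+(r^2-1)A+(r-1)\ell+A\varepsilon^2\\
&\le A+\ell+(c+2\sqrt c+1)A\varepsilon^2
=A+\ell+\theta\|\nabla_s\bdel\|^2_\Gamma .\qedhere
\end{align*}
\end{proof}

We now eliminate the multipliers. Let $\cK$ be the space of all
$y=(\bw,\bY,\bzeta)\in\mathbb U^n\times\mathbb S^n\times\mathbf V(\Gamma^n)$ with
\begin{equation}\label{eq:K}
(\Div\bw,q)=0\quad\forall\,q\in\mathbb P^n,\qquad
\langle\bzeta\cdot\bnu^n,\chi\rangle^h_{\Gamma^n}
=\Delta t\,\langle\bw\cdot\bnu^n,\chi\rangle_{\Gamma^n}
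\quad\forall\,\chi\in\mathrm V(\Gamma^n).
\end{equation}
Taking $\chi=1$ and for $q$ the characteristic function of $\Omega^n_-$, we see
that
\[
\langle\bzeta\cdot\bnu^n,1\rangle_{\Gamma^n}
=\Delta t\int_{\Omega^n_-}\Div\bw\dx=0 .
\]
Hence Lemma~\ref{lem:R} applies to the third component of every element of $\cK$.

Write $x=(\bu,\bZ,\bdel)$ for the unknowns. Multiply \eqref{eq:FEu},
\eqref{eq:FEZ} and \eqref{eq:FEk} by $\Delta t$, $\frac12\Delta t$ and $\gamma$,
respectively, and add. These three equations are then equivalent to
\begin{equation}\label{eq:saddle}
\cA(x,y)-F(y)=\Delta t\,(p,\Div\bw)
-\gamma\big(\langle\bzeta\cdot\bnu^n,\kappa\rangle^h_{\Gamma^n}
-\Delta t\,\langle\bw\cdot\bnu^n,\kappa\rangle_{\Gamma^n}\big)
\end{equation}
for all $y\in\mathbb U^n\times\mathbb S^n\times\mathbf V(\Gamma^n)$. Here $\cA$
collects the terms that are bilinear in $x$ and $y$, and
\[
F(y)=(\rho^{n-1}\bu^n+\Delta t\,\bff^{n+1},\bw)+\tfrac12(G^{n-1}\bZ^n,\bY)
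-\gamma\langle\nabla_s\id,\nabla_s\bzeta\rangle_{\Gamma^n}.
\]
For $y=x$ the convective terms vanish and the two terms with $\cC^n$ cancel, so
that
\begin{equation}\label{eq:Axx}
\cA(x,x)=\|x\|_*^2+2\Delta t\,\|\sqrt{\mu^n}\,\bD(\bu)\|^2
+\tfrac12\Delta t\,\cD^n(\hat\bZ;\bZ,\bZ),
\end{equation}
where
\[
\|x\|_*^2=\tfrac12(\rho^n+\rho^{n-1},|\bu|^2)+\tfrac14(G^n+G^{n-1},|\bZ|^2)
+\gamma\theta^n\|\nabla_s\bdel\|^2_{\Gamma^n}.
\]

\begin{lemma}\label{lem:solve}
The function $\|\cdot\|_*$ is a norm on $\cK$. For each subspace $\cK'\subset\cK$
there is exactly one $x\in\cK'$ with $\cA(x,y)=F(y)$ for all $y\in\cK'$. It is
bounded independently of $\hat\bZ$.
\end{lemma}

\begin{proof}
Let $x\in\cK$ with $\|x\|_*=0$. Then $\bu=0$ and $\bZ=0$, and $\bdel$ is a
constant vector $\mathbf e$ because $\Gamma^n$ is connected. Choose
$\chi=\mathbf e\cdot\id$ in \eqref{eq:K}. The integrand is affine on each
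simplex, so the divergence theorem gives
\[
0=\int_{\Gamma^n}(\mathbf e\cdot\bnu^n)(\mathbf e\cdot\id)\ds
=|\mathbf e|^2\,\mathcal L^d(\Omega^n_-).
\]
Thus $\mathbf e=0$, and $\|\cdot\|_*$ is a norm. By \eqref{eq:Axx} and
\eqref{eq:Dpos} we have $\cA(x,x)\ge\|x\|_*^2$, which gives existence and
uniqueness. The solution satisfies $\|x\|_*^2\le F(x)$, and neither $F$ nor
$\|\cdot\|_*$ depends on $\hat\bZ$.
\end{proof}

The same computation shows that the vertex normals of an admissible surface
always span $\R^d$.

\begin{lemma}\label{lem:J}
Let $x=(\bu^{n+1},\bZ^{n+1},\bdel^{n+1})$ be any element of $\cK$, and define
$\bB^{n+1}$ and $\bX^{n+1}$ by \eqref{eq:update}. Then
\[
E^{n+1}+\Sigma^{n+1}-E^n-\Delta t\,(\bff^{n+1},\bu^{n+1})
\le J(x)\coloneqq\cA(x,x)-F(x).
\]
Moreover, $J$ is convex.
\end{lemma}

\begin{proof}
Convexity follows from $\cA(x,x)\ge0$. We apply the pointwise identity
\[
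\tfrac12(\sigma^n+\sigma^{n-1})|v|^2-\sigma^{n-1}v^n\cdot v
=\tfrac12\sigma^n|v|^2-\tfrac12\sigma^{n-1}|v^n|^2+\tfrac12\sigma^{n-1}|v-v^n|^2
\]
with $(\sigma,v)=(\rho,\bu^{n+1})$ and with $(\sigma,v)=(G,\bZ^{n+1})$. By
\eqref{eq:Axx} this yields
\begin{align*}
J(x)&=\tfrac12(\rho^n,|\bu^{n+1}|^2)-\tfrac12(\rho^{n-1},|\bu^n|^2)
+\tfrac14(G^n,|\bZ^{n+1}|^2)-\tfrac14(G^{n-1},|\bZ^n|^2)\\
&\qquad+\gamma\langle\nabla_s(\id+\theta^n\bdel^{n+1}),
\nabla_s\bdel^{n+1}\rangle_{\Gamma^n}
+\Sigma^{n+1}-\Delta t\,(\bff^{n+1},\bu^{n+1}).
\end{align*}
By \eqref{eq:phi}, the first line is the change in kinetic and elastic energy. By
\eqref{eq:area}, the interface term is at least
$\gamma\Area(\bX^{n+1})-\gamma\mathcal H^{d-1}(\Gamma^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any solution of \eqref{eq:FE}, the triple $x$ lies in $\cK$ by \eqref{eq:FEp}
and \eqref{eq:FEX}. The right-hand side of \eqref{eq:saddle} vanishes for
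$y\in\cK$. So $x$ is the element given by Lemma~\ref{lem:solve} for $\cK'=\cK$,
and is therefore unique.

Conversely, for this element the linear functional $\cA(x,\cdot)-F$ vanishes on
the common kernel of the functionals in \eqref{eq:K}. In finite dimensions it is
then a linear combination of them. As $\gamma>0$, this provides $p$ and $\kappa$
satisfying \eqref{eq:saddle}. Positive definiteness follows from
Lemma~\ref{lem:phi}, and (i) is proved.

Part (ii) follows from Lemma~\ref{lem:R}. Part (iii) follows from
Lemma~\ref{lem:J}, since $J(x)=0$.

For (iv), consider the map $\hat\bZ\mapsto\bZ^{n+1}$ from $\mathbb S^n$ to
itself. It is continuous, because $\cA$ depends continuously on $\hat\bZ$ and is
positive definite on $\cK$. Its range is bounded by Lemma~\ref{lem:solve}.
Brouwer's theorem gives a fixed point. Parts (ii) and (iii) hold for every
$\hat\bZ$, and the bound on the dissipation is \eqref{eq:Dexact}.
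\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We argue by induction, so let $\Gamma^n$ be admissible. Apply
Lemma~\ref{lem:solve} with $\cK'=\{(\bw,\bY,\bzeta)\in\cK:\bzeta=0\}$, and recover
the multipliers as in the previous proof. This shows that $x_0$ exists and is
unique, and that $J(x_0)=0$.

We claim that every $\bX\in\mathbf V(\Gamma^n)$ close to $\id$ is admissible.
Suppose that $\bX$ maps two distinct points to the same point. Take the
difference of their barycentric coordinate vectors and normalise its positive and
negative parts. This gives two points with the same image that lie in faces of
$\Gamma^n$ with no common vertex, where faces of all dimensions are counted.
There are finitely many such pairs of faces, and each pair is a positive distance
apart. So this cannot happen for $\bX$ close to $\id$. Hence $\bX$ is injective,
and in particular no simplex degenerates. If also
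$\|\bX-\id\|_{L^\infty}<\operatorname{dist}(\Gamma^n,\R^d\setminus\Omega)$, the
linear homotopy from $\id$ to $\bX$ stays in $\Omega$. Every point outside
$\Omega$ then keeps the winding number zero, so the region bounded by
$\bX(\Gamma^n)$ has its closure in $\Omega$. This proves the claim.

By \eqref{eq:small}, $\cR^n(\eta\bdel_1)\to\id$ as $\eta\to0$. Thus the number
$\eta$ in \eqref{eq:safe} exists and $\Gamma^{n+1}$ is admissible. The element
$x=\eta x_1+(1-\eta)x_0$ lies in $\cK$, so the volumes are conserved by
Lemma~\ref{lem:R}. By convexity,
\[
J(x)\le\eta J(x_1)+(1-\eta)J(x_0)=0,
\]
and Lemma~\ref{lem:J} gives \eqref{eq:stab}. Both $x_0$ and $x_1$ satisfy the
linear equations \eqref{eq:FEu}--\eqref{eq:FEZ} and \eqref{eq:FEX}. Hence so does
$x$, with the same convex combination of the multipliers.

The energy $E^n$ does not depend on the bulk spaces of the following step, so
\eqref{eq:stab} telescopes to the first bound in \eqref{eq:sum}. Finally,
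\eqref{eq:stab} implies $E^{n+1}\le E^n+a\sqrt{E^{n+1}}$ with
$a=\sqrt2\,\Delta t\,\|\bff^{n+1}/\sqrt{\rho^n}\|$. Therefore
$\sqrt{E^{n+1}}\le\sqrt{E^n}+a$, which gives the second bound.
\end{proof}

\subsection{Consistency}

Apart from the elastic stress, \eqref{eq:FEu} and \eqref{eq:FEp} are the
equations of \cite{BGN15,GNT}, without interpolation between meshes. We check
that the new bulk terms are consistent to first order, also when $G$ jumps.

\begin{proposition}\label{prop:cons}
Consider a solution of the problem in Section~\ref{sec:model} on $[0,T]$ with a
smooth interface and with $\bB$ positive definite. Assume that $\bu$ and $\bB$
are continuous on $\overline\Omega\times[0,T]$ and of class $C^2$ up to the
boundary in each space-time phase. Let $\bu^k,\bZ^k,G^k,\lambda^k$ denote the
exact values at $t^k$, and take $\hat\bZ=\bZ^n$. Then, for $n\ge1$ and all
Lipschitz $\bY$ and $\bw$, the right-hand side of \eqref{eq:FEZ} is bounded in
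modulus by $C\Delta t\,\|\bY\|_{W^{1,\infty}}$, and
\[
\big|\cC^n(\bZ^n;\bZ^{n+1},\bw)-(G^n(\bB(t^n)-\bI),\nabla\bw)\big|
\le C\Delta t\,\|\nabla\bw\|_{L^1}.
\]
The constant $C$ depends only on the solution and the parameters.
\end{proposition}

\begin{proof}
The functions $\bu$ and $\bZ$ are Lipschitz in space and time. The interface
sweeps a set of measure $O(|t-t'|)$ between times $t$ and $t'$. Hence $G$,
$\nabla\bu$, $\nabla\bZ$ and $\partial_t\bZ$ are bounded, and they are Lipschitz
in time with values in $L^1(\Omega)$. It follows that replacing
$(\bu^{n+1},\bZ^{n+1})$ by $(\bu^n,\bZ^n)$ in $\cC^n$ and $\cD^n$ causes errors
of the stated size. With \eqref{eq:ident}, this proves the second claim.

For the first claim put $g=\bZ^{n+1}:\bY$. Then
\begin{align*}
\cM^n_G(\bZ^{n+1},\bZ^n;\bY)
&=\Big(G^{n-1}\frac{\bZ^{n+1}-\bZ^n}{\Delta t}
+G^n(\bu^n\cdot\nabla)\bZ^{n+1},\bY\Big)\\
&\qquad+\frac12\Big(\frac{(G^n-G^{n-1},g)}{\Delta t}-(G^n\bu^n,\nabla g)\Big).
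\end{align*}
The first term equals $(GD_t\bZ,\bY)$ at time $t^n$, up to
$O(\Delta t)\|\bY\|_{L^\infty}$. The phases move with the divergence-free field
$\bu$, so $\ddt(G,g)=(G\bu,\nabla g)$. Hence the second term is
$O(\Delta t)\|\nabla g\|_{L^\infty}$. The claim now follows from \eqref{eq:Zweak}
at time $t^n$.
\end{proof}

The interface equations of \cite{BGN15,GNT} are \eqref{eq:FEk} and \eqref{eq:FEX}
with $\theta^n$ replaced by $1$ and with $\bX^{n+1}=\id+\bdel^{n+1}$. Our first
modification adds the term
$(\theta^n-1)\langle\nabla_s\bdel^{n+1},\nabla_s\bzeta\rangle_{\Gamma^n}$. The
second is quadratic in $\bdel^{n+1}$ by \eqref{eq:small}. Moreover, $\theta^n$ is
bounded independently of the meshes and of $\Delta t$ in terms of the data, by
\eqref{eq:sum}, the conservation of volume and $R\le\operatorname{diam}\Omega$.
So for displacements of order $\Delta t$ in $W^{1,\infty}(\Gamma^n)$, the two
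modifications perturb the weak curvature equation and the interface velocity by
$O(\Delta t)$.

Equilibria are reproduced exactly. Suppose that $\bu^n=0$, $\bZ^n=0$ and
$\bff^{n+1}=0$, and that $\Gamma^n$ has constant discrete curvature, that is,
\eqref{eq:FEk} holds with $\bdel^{n+1}=0$ and a constant $\kappa^{n+1}$. Then $F$
vanishes on $\cK$, and the only solution is $\bu^{n+1}=0$, $\bB^{n+1}=\bI$,
$\bX^{n+1}=\id$.

\subsection{Instability of the nodal scheme on general meshes}

We show that the mesh condition in \cite[Thm.~3.3]{GNT} cannot simply be dropped.
The scheme in \cite[Sect.~3.1]{GNT} uses a continuous piecewise linear tensor
$\bB$ and the mass-lumped bulk product $(\cdot,\cdot)^h$. Its elastic energy is
$\frac G2(\Tr\psi(\bB),1)^h$. If the forces, $\bu^n$ and $\bu^{n+1}$ vanish, its
bulk equations reduce to
\begin{subequations}\label{eq:old}
\begin{align}
0&=-(p^{n+1},\Div\bw)+G(\bB^{n+1}-\bI,\nabla\bw)
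-\gamma\langle\kappa^{n+1}\bnu^n,\bw\rangle_{\Gamma^n},\label{eq:oldu}\\
0&=\tfrac1{\Delta t}(\bB^{n+1}-\bB^n,\bC)^h+\tfrac1\lambda(\bB^{n+1}-\bI,\bC)^h
+\alpha(\nabla\bB^{n+1},\nabla\bC).\label{eq:oldB}
\end{align}
\end{subequations}
Let $\phi_k$ be the nodal basis functions of the bulk mesh, $m_k=(\phi_k,1)$ and
$K_{kl}=(\nabla\phi_k,\nabla\phi_l)$.

\begin{proposition}\label{prop:obtuse}
Let $G,\lambda,\alpha>0$ be constant, let the forces vanish, and let the pressure
space be spanned by the $\phi_k$ and the characteristic function of $\Omega^n_-$.
Suppose that $K_{ij}>0$ for some $i\ne j$. Then, for every sufficiently small
$\Delta t$, there are data and a solution of the scheme of \cite{GNT}, with
$\bB^n$ and $\bB^{n+1}$ positive definite, for which the energy strictly
increases.
\end{proposition}

For $d=2$ the hypothesis holds as soon as the two angles opposite some interior
edge add up to more than $\pi$.

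\begin{proof}
Let $\Gamma^n$ be the boundary of a small regular simplex in $\Omega$. By
symmetry it has a constant discrete curvature $\bar\kappa$. Let $L>1$, and let
$b=\sum_kb_k\phi_k$ with $b_i=L$, $b_j=1/L$ and $b_k=1$ otherwise. Put
\[
\bu^n=\bu^{n+1}=0,\quad\bX^{n+1}=\id,\quad\kappa^{n+1}=\bar\kappa,\quad
\bB^{n+1}=b\,\bI,\quad p^{n+1}=G(b-1)-\gamma\bar\kappa\,\mathbf 1_{\Omega^n_-}.
\]
Then \eqref{eq:oldu}, the divergence constraint and the interface equations hold.
Equation \eqref{eq:oldB} holds for $\bB^n=\sum_kb^n_k\phi_k\,\bI$ with
\[
b^n_k=b_k+\Delta t\Big(\frac{b_k-1}\lambda+\frac\alpha{m_k}\sum_lK_{kl}b_l\Big),
\]
and these numbers are positive for small $\Delta t$. The matrix $K$ is symmetric
with zero row sums. So, for fixed $L$, the energy changes by
\[
\frac{Gd}2\sum_km_k\big(\psi(b_k)-\psi(b_k^n)\big)
=\frac{Gd}2\,\Delta t\,S+O(\Delta t^2),
\]
where
\[
S=\alpha\sum_{k<l}K_{kl}\frac{(b_k-b_l)^2}{b_kb_l}
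-\frac1\lambda\sum_km_k\frac{(b_k-1)^2}{b_k}=\alpha K_{ij}L^2+O(L).
\]
Fix $L$ so large that $S>0$, and then take $\Delta t$ small.
\end{proof}

\subsection{Extensions}

\emph{Coefficients and quadrature.} The proofs of Theorems~\ref{thm:main}
and~\ref{thm:global} use only that the coefficients are bounded, that $\rho^n$ is
bounded below by a positive constant, and that $\mu^n$, $G^n$ and $1/\lambda^n$
are non-negative. So the elementwise constant coefficients of \cite{GNT} may be
used. The cancellation in \eqref{eq:Axx} and the inequalities \eqref{eq:Dpos} and
\eqref{eq:Dexact} hold pointwise. Hence the non-polynomial forms $\cC^n$ and
$\cD^n$ may be evaluated with any quadrature rule that has non-negative weights,
provided that the same rule is used for $\cC^n$ in \eqref{eq:FEu} and
\eqref{eq:FEZ}. The dissipation is then measured with that rule.

\emph{Discontinuous tensors.} For $\alpha=0$ the tensor may jump across the
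interface. One can then use two unknowns $\bZ_\pm$, each with its own equation
\eqref{eq:FEZ} and its own stress, and with $G^n$ replaced by
$G_\pm\mathbf 1_{\Omega^n_\pm}$. The two contributions to $\cA$ and $F$ add up,
and the proofs are unchanged.

\emph{Several drops.} Let $\Omega^n_-$ consist of several drops with disjoint
closures. We apply \eqref{eq:theta} and \eqref{eq:R} to each component of
$\Gamma^n$, and include the characteristic function of each drop in
$\mathbb P^n$. The same proofs then show that every drop keeps its volume.

\section{Conclusion}

We have constructed a parametric finite element scheme for two-phase Oldroyd-B
flow that is linear, uniquely solvable, positivity preserving, exactly volume
conserving and energy stable. These properties hold in two and three dimensions,
on the whole parameter range \eqref{eq:range}, and for arbitrary step sizes and
bulk meshes. With the safeguard \eqref{eq:safe} they hold for all time steps
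under the sole assumption that the initial interface is admissible.

Two questions are not answered here. We have avoided the nonlinear system with
time-weighted normals, so its solvability remains open. Convergence to solutions
of the free boundary problem also remains open, as it does for the scheme of
\cite{GNT}.

\end{document}
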